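\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\def\Gr{{\rm Gr}}
\def\GL{{\rm GL}}
\def\N{{\mathcal{N}}}
\def\T{{\mathcal{T}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\ZZ{{\mathbb{Z}}}
\def\PP{{\mathbb{P}}}
\def\be{{\mathbf{e}}}
\def\spn{{\rm span}}
\def\alt{{\rm alt}}
\def\oPi{{\mathring{\Pi}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Faces of the $m=2$ amplituhedron]{Regularity and canonical forms for the faces of the $m=2$ amplituhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
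We show that, for every positive matrix $Z$, each closed face of the $m=2$ amplituhedron is semialgebraically homeomorphic to a closed ball. The face stratification is therefore a piecewise linear regular CW complex. We also show that each face is a positive geometry, and we give a closed formula for its canonical form. This proves a conjecture of Lam with no genericity assumption on $Z$.
\end{abstract}
\maketitle

\section{Introduction}
Fix $1\le k\le n-2$ and a real $n\times(k+2)$ matrix $Z$ which is \emph{positive}, meaning that its maximal minors are positive. The $m=2$ amplituhedron $A=A_{n,k,2}(Z)$ of Arkani-Hamed and Trnka \cite{AT} consists of the planes $CZ\in\Gr(k,k+2)$, where $C$ runs over the totally nonnegative Grassmannian $\Gr(k,n)_{\ge0}$ \cite{Pos}. It is a convex polygon when $k=1$, and a copy of $\Gr(2,n)_{\ge 0}$ when $k=n-2$.

Following computations of {\L}ukowski \cite{Luk}, Lam \cite{Lam} decomposed $A$ into faces $A_\N$ indexed by rank two positroids. His main theorem determines the poset $P_{n,k}$ of closure relations. For generic $Z$ he also found the dimensions of the faces and identified them with the semialgebraic faces of $A$. He conjectured \cite[Conjecture 24]{Lam} that all the faces are balls, that they make $A$ a regular CW complex, and that $A$ is a positive geometry in the sense of \cite{ABL}.

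We prove this conjecture for every positive $Z$. Our main result, Theorem~\ref{thm:main}, gives a \emph{semialgebraic} homeomorphism from a closed cube onto each closed face $\overline{A_\N}$, taking the open cube onto $A_\N$. Thus $P_{n,k}$ determines $A$ as a stratified piecewise linear (PL) space (Corollary~\ref{cor:order}). In Theorem~\ref{thm:semi} we remove the genericity hypothesis from the description of the semialgebraic faces. In Theorem~\ref{thm:form} we show that every face is a positive geometry, with an explicit canonical form. We do not know whether the Zariski closures of the faces are normal for special $Z$, so poles are measured on their normalizations.

The whole amplituhedron was shown to be a ball for special $Z$ in \cite{GKL1,BGPZ,BK}. Lam \cite{LamBall} recently proved this for $m=4$ and all $Z$, and he reports a closed ball theorem for $m=2$ due to Hernandez Juan \cite{HJ}. We know the latter preprint only through that report, and we claim no priority for the fact that $A$ itself is a topological ball. Regularity for $k=n-2$ is a case of a theorem of Galashin, Karp and Lam \cite{GKL3}; see also \cite{BH}. Their proof uses the Poincar\'e conjecture and gives topological balls, whereas ours avoids it and gives PL balls. The positive geometry property was proved for $k=2$ by Ranestad, Sinn and Telen \cite{RST}, and for all $k$ and \emph{generic} $Z$ by Koefler, Pavlov and Sinn \cite{KPS}, using mixed Hodge theory. The comparison of their form with a sum over tiles is left open in \cite[Remark 5.4]{KPS}. Corollary~\ref{cor:sum} carries it out for the tiling of Arkani-Hamed, Thomas and Trnka \cite{ATT}.

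The plan of combining local product charts with an induction on links is taken from \cite{FS,GKL3,BH}. What makes it work here is that the twistor Grassmannian is transverse to the positroid strata at every point of $A$, for every positive $Z$ (Proposition~\ref{prop:chart}).

We write $\cong$ for semialgebraic homeomorphism. Zeros are ignored when counting sign changes. The map $\alt$ multiplies the $i$-th entry of a vector, or the $i$-th column of a matrix, by $(-1)^i$.

\section{The amplituhedron in angular coordinates}\label{sec:angles}
Let $Z_i$ be the rows of $Z$. For $Y\in\Gr(k,k+2)$, the numbers $\langle ij\rangle=\det(Y,Z_i,Z_j)$ are the Pl\"ucker coordinates of a plane $z$ in the column span of $Z$. This identifies $\Gr(k,k+2)$ with $\Gr(2,\spn(Z))\subset\Gr(2,n)$. The following description was conjectured in \cite{ATT}.

\begin{theorem}[{\cite{PSBW}; see \cite[Theorem 4]{Lam}}]\label{thm:flip}
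The amplituhedron is the closure of the set of $z\in\Gr(2,\spn(Z))$ that have a representing matrix with
\begin{equation}\label{eq:flip}
\begin{gathered}
\langle i\,i{+}1\rangle>0\quad(1\le i<n),\qquad (-1)^k\langle 1n\rangle>0,\\
\text{and exactly $k$ sign changes in }\langle12\rangle,\dots,\langle1n\rangle.
\end{gathered}
\end{equation}
\end{theorem}

A rank two positroid $\N$ on $\{1,\dots,n\}$ is given by its set $L$ of loops and its parallel classes $B_1,\dots,B_p$, which are consecutive cyclic intervals of non-loops. We call these classes \emph{blocks}, and lift them to subsets of $\ZZ$ with $B_s<B_{s+1}$ and $B_{s+p}=B_s+n$. Put
$$
\ell=n-k-2,\qquad e(\N)=p-\ell-2,\qquad d(\N)=2e(\N)+\sum_{s=1}^p(|B_s|-1).
$$
Let $P_{n,k}$ be the set of $\N$ with $e(\N)\ge0$, ordered by inclusion of bases. It is graded by $d$ \cite[Theorem 16]{Lam}. The elements covered by $\N$ are obtained by turning an element of a block of size at least two into a loop or, if $e(\N)\ge1$, by merging two adjacent blocks. Let $\oPi_\N\subset\Gr(2,n)$ be the open positroid variety, that is, the set of planes with the same Grassmann necklace as $\N$. Its Zariski closure is $\Pi_\N=\bigsqcup_{\N'\le\N}\oPi_{\N'}$ \cite{KLS}. The faces of $A$ are the sets $A_\N=A\cap\oPi_\N$.

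\begin{theorem}[{\cite[Theorem 23]{Lam}}]\label{thm:Lam}
The face $A_\N$ is nonempty exactly when $\N\in P_{n,k}$, and its closure is the union of the $A_{\N'}$ with $\N'\le\N$.
\end{theorem}

We use three standard facts; see \cite{Kar}. First, a subspace $W$ is totally positive if and only if $\alt(W)^\perp$ is. Second, a nonzero vector in a totally positive $q$-plane has at most $q-1$ sign changes, however signs are assigned to its zeros. Third, a nonzero vector orthogonal to such a plane has at least $q$ sign changes. By the first fact,
$$
E:=\alt(\spn(Z))=\Big\{x\in\R^n\ \Big|\ \sum_i x_iu_i=0\Big\}
$$
for vectors $u_1,\dots,u_n\in\R^\ell$ forming a matrix with positive maximal minors. Since $\alt$ preserves the positroid stratification, we may identify $A$ with $\alt(A)\subset\Gr(2,E)$, and we do so from now on.

Write $v_i\in\R^2$ for the columns of a matrix representing $v\in\Gr(2,E)$. Extend the indices to $\ZZ$ by $u_{i+n}=(-1)^{\ell+1}u_i$ and $v_{i+n}=(-1)^{\ell+1}v_i$. In any window of $n$ consecutive indices, the $u_i$ then have positive maximal minors and $\sum v_i\otimes u_i=0$.

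\begin{definition}
A point $v\in\Gr(2,E)$ is \emph{monotone} if it has a representing matrix with
$$
v_i=\rho_i(\cos\phi_i,\sin\phi_i),\qquad\rho_i\ge0,\qquad\phi_i\le\phi_{i+1},\qquad\phi_{i+n}=\phi_i+(\ell+1)\pi.
$$
It is \emph{strict} if moreover $\rho_i>0$ and $0<\phi_{i+1}-\phi_i<\pi$ for all $i$.
\end{definition}

These conditions on a matrix are invariant under $\GL_2^+(\R)$. We may thus take the rows orthonormal and $\phi_1\in[0,2\pi]$. The resulting data $(\rho,\phi)$ form a compact set, so the set $A'$ of monotone points is compact.

\begin{lemma}\label{lem:strict}
A plane $z$ satisfies \eqref{eq:flip} if and only if $\alt(z)$ is strict. This also holds for $k=0$.
\end{lemma}
\begin{proof}
The inequalities $\langle i\,i{+}1\rangle>0$ say that the columns $z_i$ are nonzero and have arguments $\psi_i$ with $0<\psi_{i+1}-\psi_i<\pi$. Since $\langle1i\rangle$ has the sign of $\sin(\psi_i-\psi_1)$, the remaining conditions say that $k\pi<\psi_n-\psi_1<(k+1)\pi$. Equivalently, the step from $\psi_n$ to $\psi_{n+1}:=\psi_1+(k+1)\pi$ also lies in $(0,\pi)$. Now $\phi_i=i\pi-\psi_i$ is an argument of the reflection of $(-1)^iz_i$ in the horizontal axis, and the conditions on $\psi$ become the conditions for strictness.
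\end{proof}

In particular $A\subseteq A'$. We will see in Proposition~\ref{prop:chart} that equality holds.

\begin{lemma}\label{lem:gap}
If $v$ is monotone and $v_i,v_j$ are consecutive nonzero columns, then $\phi_j-\phi_i<\pi$.
\end{lemma}
\begin{proof}
Otherwise all nonzero columns in the window $[j,j+n-1]$ have angles in $[\phi_j,\phi_j+\ell\pi]$. The numbers $x_a=\rho_a\sin(\phi_a-\phi_j)$ satisfy $\sum x_au_a=0$, and they are not all zero because $v$ has rank two. This is impossible if $\ell=0$. If $\ell>0$, then $x$ has at most $\ell-1$ sign changes in the window, contrary to the third fact above.
\end{proof}

The \emph{type} of $v\in A'$ is the positroid $\N$ whose loops are the zero columns, and whose blocks are the sets of nonzero columns with equal angle $\phi_i$. By Lemma~\ref{lem:gap}, columns in adjacent blocks are linearly independent. Hence $v$ has the Grassmann necklace of $\N$, so $v\in\oPi_\N$. The $p$ jumps between blocks are less than $\pi$ and sum to $(\ell+1)\pi$, so $\N\in P_{n,k}$.

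For $v$ of type $\N$ we can write uniquely $v_i=r_iv'_s$ for $i\in B_s$, where $r_i>0$ and $\sum_{i\in B_s}r_i=1$. The condition $v\subset E$ becomes
\begin{equation}\label{eq:reduce}
\sum_{s=1}^p v'_s\otimes u'_s(r)=0,\qquad\text{where }u'_s(r)=\sum_{i\in B_s}r_iu_i.
\end{equation}
By multilinearity, the $u'_s(r)$ have positive maximal minors whenever $r$ is nonnegative and is nonzero on each block. So points of type $\N$ correspond to pairs $(r,v')$ in which $v'$ is a strict point for the vectors $u'_s(r)$. Here $(p,e(\N))$ takes the place of $(n,k)$.

\section{Local structure along a face}\label{sec:local}
Let $\be_1,\be_2$ be the standard basis of $\R^2$. For $q\ge0$ define subsets $M_c\subset\R^c$ by
\begin{align*}
M_{2q}&=\{(w_1,\dots,w_q)\mid(\be_1,w_1,\dots,w_q,\be_2)\text{ has nonnegative $2\times2$ minors}\},\\
M_{2q+1}&=\{(w_1,\dots,w_q,t)\mid(\be_1,w_1,\dots,w_q,\be_1+t\be_2,\be_2)\text{ has nonnegative $2\times2$ minors}\}.
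\end{align*}
In words, the columns lie in the closed first quadrant, and the slopes of the nonzero columns weakly increase. A \emph{model} is a product $M$ of such sets, stratified according to which minors vanish. The origin is a stratum, and the stratum on which no minor vanishes is dense. The \emph{dilation} by $\lambda>0$ sends each $w_j=(x_j,y_j)$ to $(\lambda x_j,\lambda^2y_j)$ and each $t$ to $\lambda t$. It preserves the strata.

\begin{lemma}\label{lem:strata}
Let $\sigma$ be a stratum of a model $M\subset\R^c$, of dimension $a$.
\begin{enumerate}[label=(\alph*)]
\item There are coordinates $\sigma\cong\R_{>0}^a$, each of which is multiplied by $\lambda$ or $\lambda^2$ under dilation.
\item If $a\le2$, there is a subvariety $H\subset\C^c$, mapped isomorphically to $\C^a$ by $a$ of the coordinates of $\C^c$, in which $\sigma$ is the positive orthant.
\end{enumerate}
\end{lemma}
\begin{proof}
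For (a), take the first nonzero entry of each nonzero $w_j$. In each factor of $M$, also take $\mu_1,\mu_2-\mu_1,\mu_3-\mu_2,\dots$, where $\mu_1<\mu_2<\cdots$ are the slopes in $(0,\infty)$ that occur among the columns.

For (b), if no $w_j$ has slope in $(0,\infty)$, then $\sigma$ is an orthant in a coordinate subspace. Otherwise one column $w_j$ accounts for both coordinates in (a). Then $\sigma$ is $\{x_j,y_j>0\}$ in an even factor or $\{x_j,t>0,\ y_j=tx_j\}$ in an odd factor, with all other coordinates zero.
\end{proof}

Fix $v^0\in A'$ of type $\N'$. For a non-loop $i$ of $\N'$, let $i^+$ be the next non-loop and let $i^*$ be the first element of the next block. For $v$ near $v^0$ put $g_i=(v_i,v_{i^*})^{-1}\in\GL_2(\R)$ and
$$
w_j=g_iv_j\quad(i<j<i^+),\qquad t_i=\text{the slope of }g_iv_{i^+}\quad(\text{if }i^+\ne i^*).
$$
These are rational functions on $\Gr(2,n)$ which are regular and vanish at $v^0$. Let $c_i$ be the number of real coordinates attached to $i$ in this way. As $i$ runs over the non-loops modulo $n$, they give a map $\Phi$ to $\R^c$, where $c=\sum c_i=2k-d(\N')$. Let $M=\prod_iM_{c_i}\subset\R^c$.

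\begin{proposition}\label{prop:chart}
We have $A=A'$. The map $\Phi$ extends to a semialgebraic analytic chart from a neighborhood of $v^0$ in $\Gr(2,E)$ onto a neighborhood of the origin in $\R^{d(\N')}\times\R^c$. In this chart $A$ is $\R^{d(\N')}\times M$, and the faces of $A$ are the sets $\R^{d(\N')}\times\sigma$ for the strata $\sigma$ of $M$. The face $A_{\N'}$ corresponds to $\sigma=\{0\}$.
\end{proposition}
\begin{proof}
We first show that $\Phi$ is a submersion on $\Gr(2,E)$ at $v^0$. On the space of all $2\times n$ matrices we have $dw_j=g_i\,dv_j$ at $v^0$, and $dt_i$ is a nonzero multiple of $d\phi_{i^+}-d\phi_i$. These differentials are linearly independent. It therefore suffices to correct an arbitrary tangent vector $\dot v$, by an element of $\ker d\Phi$, so that $\sum\dot v_i\otimes u_i=0$. Write $v_i^0=r_iv'_s$ as in \eqref{eq:reduce}. For any $a_1,\dots,a_p\in\R^2$, the tangent vector equal to $r_ia_s$ at $i\in B_s$ and to zero at the loops lies in $\ker d\Phi$. It changes $\sum\dot v_i\otimes u_i$ by $\sum a_s\otimes u'_s(r)$. This can be any element of $\R^2\otimes\R^\ell$, because the $u'_s(r)$ span $\R^\ell$. So $\Phi$ is a submersion, and the inverse function theorem \cite[Section 2.9]{BCR} completes it to a chart.

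Next we show that $A'=\Phi^{-1}(M)$ near $v^0$. Let $v$ be close to $v^0$ with $\Phi(v)\in M$. Choose a matrix for $v$, and angles $\phi_i$ at the non-loops of $\N'$, close to monotone data for $v^0$. The condition $\Phi(v)\in M$ gives $0\le\phi_{i^+}-\phi_i<\pi$, and says that the columns between $v_i$ and $v_{i^+}$ lie in order in the cone spanned by these two. So $v$ is monotone. Conversely, if monotone points tend to $v^0$, then every limit of their normalized data $(\rho,\phi)$ is monotone data for $v^0$. By compactness and Lemma~\ref{lem:gap}, every monotone $v$ close enough to $v^0$ has $0<\phi_{i^*}-\phi_i<\pi$. All minors of $(v_i,\dots,v_{i^*})$ are then nonnegative, so $\Phi(v)\in M$.

For such $v$, the stratum of $\Phi(v)$ records exactly which columns vanish and which consecutive nonzero columns have equal angles. Thus this stratum and the type of $v$ determine each other. The dense stratum corresponds to strict points, so $v^0$ is a limit of strict points. Since $v^0$ was arbitrary, Theorem~\ref{thm:flip} and Lemma~\ref{lem:strict} give $A'=A$. It follows that $A_\N$ is the set of points of type $\N$, which gives the remaining statements.
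\end{proof}

In particular, $A_\N$ is an analytic submanifold of dimension $d(\N)$.

\section{The open faces}\label{sec:open}
The following lemma is proved in Section~\ref{sec:top}.

\begin{lemma}\label{lem:convex}
Let $S$ be a semialgebraic set, and let $U\subset S\times\R^a$ be an open semialgebraic subset whose fibers over $S$ are nonempty and convex. Then $U\cong S\times\R^a$.
\end{lemma}

We now parametrize a face by the positions of its sign flips. This idea, and the matrix $Y$ used below, come from the tilings in \cite{KW,ATT}.

\begin{proposition}\label{prop:open}
For every $\N\in P_{n,k}$ we have $A_\N\cong\R^{d(\N)}$.
\end{proposition}
\begin{proof}
Put $e=e(\N)$, and let $R_{>0}$ be the product of open simplices in which $r$ varies in \eqref{eq:reduce}. Applying $\alt$ to the space of relations among the $u'_s(r)$ gives a totally positive $(e+2)$-plane $W_r\subset\R^p$. It is the column span of a unique positive matrix with an identity block on top. In this proof $Z_1,\dots,Z_p$ denote the rows of that matrix; they depend continuously and rationally on $r$. By Lemma~\ref{lem:strict}, $A_\N$ is the set of pairs $(r,z)$ where $z\in\Gr(2,W_r)$ satisfies \eqref{eq:flip} with $(p,e)$ in place of $(n,k)$. Represent $z$ by rows $x,y\in W_r$ with $(x_1,x_2)=(1,0)$ and $(y_1,y_2)=(0,1)$, so that $\langle1a\rangle=y_a$. Interpolate $y_a$ and $Z_a$ to piecewise linear functions $y(\cdot)$ and $Z(\cdot)$ on $[2,p]$.

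Let $\T\subset\R^e$ be the open semialgebraic set of sequences $2<\tau_1<\dots<\tau_e<p$ with an integer strictly between any two consecutive terms. It is nonempty, since $p\ge e+2$. Given the first $j-1$ terms of such a sequence, the possible values of $\tau_j$ form an interval: the earlier terms impose a lower bound, and the existence of later terms imposes an upper bound. Applying Lemma~\ref{lem:convex} $e$ times gives $\T\cong\R^e$.

\emph{The row $y$.} The sequence $y_2,\dots,y_p$ has $e$ sign changes. Since $y_1=0$ and $W_r$ is totally positive, no assignment of signs to its zeros can create more. So each of its zero entries has two nonzero neighbors of opposite signs. Hence $y(\cdot)$ has exactly $e$ zeros, it changes sign at each, and they form a point $\tau\in\T$ which depends continuously on $y$.

Conversely, for $\tau\in\T$ define $y^\tau\in W_r$ by
$$
y^\tau_a=\det(Z_1,Z_a,Z(\tau_1),\dots,Z(\tau_e)).
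$$
Let $a\ge2$ be an integer different from all $\tau_j$. Expand the determinant by rounding each $\tau_j$ up or down. The rounded sequences are weakly increasing, so each term is zero or has sign $(-1)^{\#\{j\,\mid\,\tau_j<a\}}$. Rounding every $\tau_j$ away from $a$ gives distinct indices, and hence a nonzero term. Thus $y^\tau$ has $e$ sign changes, $y^\tau_2>0$ and $(-1)^ey_p^\tau>0$. In particular $Z_1,Z(\tau_1),\dots,Z(\tau_e)$ are independent. Therefore $y=y^\tau/y^\tau_2$ is the only vector in $W_r$ with $(y_1,y_2)=(0,1)$ that vanishes at every $\tau_j$.

\emph{The row $x$.} This row is determined by $(x_3,\dots,x_{e+2})\in\R^e$, and the remaining conditions are $x_iy_{i+1}-x_{i+1}y_i>0$ for $1\le i<p$. We have thus identified $A_\N$ with an open subset of $(R_{>0}\times\T)\times\R^e$ with convex fibers. By Lemma~\ref{lem:convex}, it remains to show that every fiber is nonempty.

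Let $Y$ have rows $Z(\tau_j)+(-1)^{j-1}Z_1$ for $1\le j\le e$. Then $\det(Y,Z_1,Z_a)=y_a^\tau$, and
\begin{align*}
\det(Y,Z_i,Z_{i+1})={}&\det(Z(\tau_1),\dots,Z(\tau_e),Z_i,Z_{i+1})\\
&+\sum_{j=1}^e\det(Z_1,Z(\tau_1),\dots,\widehat{Z(\tau_j)},\dots,Z(\tau_e),Z_i,Z_{i+1}).
\end{align*}
After rounding, all terms are nonnegative, since an even permutation moves the pair $Z_i,Z_{i+1}$ into place. The interval $[i,i+1]$ contains at most one $\tau_j$. If it contains none, consider the first determinant. If it contains $\tau_j$, then $i\ge2$, and we consider the $j$-th summand. In either case, rounding away from $[i,i+1]$ gives a positive term. So the plane with Pl\"ucker coordinates $\det(Y,Z_a,Z_b)$ lies in the fiber over $(r,\tau)$.
\end{proof}

\section{Regularity of the face stratification}\label{sec:reg}
By a \emph{$d$-ball} we mean a semialgebraic set $X\cong[0,1]^d$. By a \emph{$d$-manifold} we mean a semialgebraic set in which every point has a neighborhood that is a $d$-ball. This is a local condition. Such a set is a topological manifold with boundary, and so it has a well-defined interior. The next lemma is also proved in Section~\ref{sec:top}; a topological version of part (b) is \cite[Lemma 2.7]{LamBall}.

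\begin{lemma}\label{lem:PL}
Let $X$ be a compact semialgebraic set.
\begin{enumerate}[label=(\alph*)]
\item If $X\times\R^a$ is a $(d+a)$-manifold, then $X$ is a $d$-manifold.
\item If $X$ is a $d$-manifold whose interior is semialgebraically homeomorphic to $\R^d$, then $X$ is a $d$-ball.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:main}
For every positive $Z$ and every $\N\in P_{n,k}$, there is a semialgebraic homeomorphism $[0,1]^{d(\N)}\to\overline{A_\N}$ which maps the open cube onto $A_\N$. In particular, the faces $A_\N$ are the cells of a regular CW structure on $A_{n,k,2}(Z)$.
\end{theorem}
\begin{proof}
Put $X=\overline{A_\N}$ and $d=d(\N)$. By Proposition~\ref{prop:open} and Lemma~\ref{lem:PL}(b), it suffices to show that $X$ is a $d$-manifold with interior $A_\N$. We check this near a point $v^0\in A_{\N'}\subset X$, by descending induction on $d'=d(\N')$. If $\N'=\N$, it follows from Proposition~\ref{prop:chart}.

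Otherwise the chart at $v^0$ identifies $A_\N$ with $\R^{d'}\times\sigma$ and $X$ with $\R^{d'}\times\bar\sigma$, for a stratum $\sigma$ of dimension $a=d-d'\ge1$. A point $(0,w)$ of the chart with $w\in\bar\sigma\setminus\{0\}$ lies in a face of dimension greater than $d'$, so the induction hypothesis applies to it. Using translations and dilations, we conclude that all of $\R^{d'}\times(\bar\sigma\setminus\{0\})$ is a $d$-manifold with interior $\R^{d'}\times\sigma$.

Let $\Lambda$ be the intersection of $\bar\sigma$ with the unit sphere of $\R^c$. The norm increases strictly from $0$ to $\infty$ along each nonzero dilation orbit, so $\bar\sigma\setminus\{0\}\cong\Lambda\times\R_{>0}$. By Lemma~\ref{lem:PL}(a), $\Lambda$ is an $(a-1)$-manifold, and its interior is $\Lambda\cap\sigma$. Moving along orbits identifies $\Lambda\cap\sigma$ with the subset of $\sigma$ on which the first coordinate of Lemma~\ref{lem:strata}(a) equals $1$. Hence $\Lambda\cap\sigma\cong\R^{a-1}$, and $\Lambda$ is a ball by Lemma~\ref{lem:PL}(b).

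The dilates of $\Lambda$ by $\lambda\in[0,\varepsilon]$ form a neighborhood of $0$ in $\bar\sigma$. This is a cone over $\Lambda$, hence an $a$-ball with $0$ on its boundary. Its product with a small cube in $\R^{d'}$ is a neighborhood of $v^0$ in $X$, and is a $d$-ball with $v^0$ on its boundary. This completes the induction. The last assertion now follows from Theorem~\ref{thm:Lam}.
\end{proof}

\begin{corollary}\label{cor:order}
There is a semialgebraic homeomorphism from the order complex of $P_{n,k}$ to $A_{n,k,2}(Z)$ which maps the order complex of $\{\N'\le\N\}$ onto $\overline{A_\N}$ for each $\N$. Hence any two positive $n\times(k+2)$ matrices give amplituhedra related by a face-preserving semialgebraic homeomorphism. For $d(\N)\ge1$, the order complex of $\{\N'\in P_{n,k}\mid\N'<\N\}$ is a PL sphere of dimension $d(\N)-1$.
\end{corollary}
\begin{proof}
Construct the map by induction on $d(\N)$. The order complex of $\{\N'\le\N\}$ is a cone over that of $\{\N'<\N\}$, which has already been mapped onto the boundary of $\overline{A_\N}$. Identify $\overline{A_\N}$ with a cube and extend radially. The last statement follows from (T2) in Section~\ref{sec:top}.
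\end{proof}

Let $X_\N$ be the complex Zariski closure of $A_\N$. Since $A_\N$ is a connected semialgebraic analytic manifold, $X_\N$ is irreducible of dimension $d(\N)$.

\begin{lemma}\label{lem:corner}
Let $\N'\le\N$ with $a=d(\N)-d(\N')\le2$. Then $X_\N$ is smooth at each $v^0\in A_{\N'}$. Moreover there are local coordinates on $X_\N$ at $v^0$ in which $\overline{A_\N}$, together with its faces, is $\R^{d(\N')}\times\R_{\ge0}^a$.
\end{lemma}
\begin{proof}
Let $\sigma$ correspond to $A_\N$ in the chart at $v^0$, and take $H$ from Lemma~\ref{lem:strata}(b). Near $v^0$, the variety $\Phi^{-1}(H)$ is smooth of dimension $d(\N)$. Its equations vanish on an open subset of $A_\N$, and hence on $X_\N$. So the two varieties agree near $v^0$.
\end{proof}

Recall the definition of semialgebraic faces from \cite{Lam}. One takes the boundary of a closed semialgebraic set inside the real points of its Zariski closure. The \emph{facets} are the intersections of this boundary with the irreducible components of its own Zariski closure, and the faces are obtained by iterating.

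\begin{theorem}\label{thm:semi}
For every positive $Z$, the interior of $\overline{A_\N}$ in $X_\N(\R)$ is $A_\N$, and the facets of $\overline{A_\N}$ are the $\overline{A_{\N'}}$ with $\N'\lessdot\N$. Thus the semialgebraic faces of $A_{n,k,2}(Z)$ are exactly the sets $\overline{A_\N}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:corner}, $A_\N$ lies in the interior, and each $A_{\N'}$ with $\N'\lessdot\N$ lies in the boundary. The boundary is closed, so by Theorem~\ref{thm:Lam} it equals $\bigcup_{\N'\lessdot\N}\overline{A_{\N'}}$. The components of its Zariski closure are the $X_{\N'}$. Finally, $X_{\N'}\subset\Pi_{\N'}$ gives $X_{\N'}\cap A=\overline{A_{\N'}}$.
\end{proof}

\section{Canonical forms}\label{sec:forms}
We recall the recursive definition from \cite{ABL}; see also \cite[Section 2]{KPS}. An oriented point is a positive geometry with canonical form $\pm1$. An oriented face of dimension $d>0$ is a \emph{positive geometry} if the following two conditions hold.
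\begin{enumerate}[label=(\roman*)]
\item Its facets, with the boundary orientation, are positive geometries.
\item There is a unique rational $d$-form on its Zariski closure which has simple poles along the Zariski closures of the facets, has their canonical forms as residues, and has no other poles.
\end{enumerate}
Here poles are taken along the prime divisors of the normalization, which is the usual meaning for a normal variety. By Lemma~\ref{lem:corner}, $X_\N$ is smooth at the generic point of each facet, so the residues are unambiguous.

\subsection{The forms}
From now on $\langle ab\rangle=\det(v_a,v_b)$. These differ from the twistor coordinates only by signs, which $\dlog$ ignores. Set
$$
\omega_{abc}=\dlog\frac{\langle ab\rangle}{\langle ac\rangle}\wedge\dlog\frac{\langle bc\rangle}{\langle ac\rangle}.
$$
This form is invariant under cyclic permutations of $a,b,c$. Put $\chi=\frac{\langle12\rangle\langle34\rangle}{\langle13\rangle\langle24\rangle}$, so that $1-\chi=\frac{\langle14\rangle\langle23\rangle}{\langle13\rangle\langle24\rangle}$. Expanding both sides gives
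$$
\omega_{123}+\omega_{134}-\omega_{124}-\omega_{234}=\dlog\chi\wedge\dlog(1-\chi)=0.
$$
For a polygon with vertices $b_1<\dots<b_p$, let $\omega(b_1,\dots,b_p)$ be the sum of $\omega_{abc}$ over the triangles $a<b<c$ of a triangulation; it is zero if $p=2$. Any two triangulations are related by flips, so the sum does not depend on the choice. This is the familiar cluster $2$-form \cite{GSV,FG}.

Given $\N\in P_{n,k}$, choose representatives $b_s\in B_s$. Define rational functions $r_i$ on $X_\N$ by $v_i=r_iv_{b_s}$ for $i\in B_s$. With $e=e(\N)$, put
\begin{equation}\label{eq:Omega}
\Omega_\N=\alpha\wedge\frac{\omega(b_1,\dots,b_p)^{e}}{e!},\qquad\alpha=\bigwedge_{s=1}^p\ \bigwedge_{i\in B_s\setminus\{b_s\}}\dlog r_i.
\end{equation}
Replacing $b_s$ by $i\in B_s$ changes $\alpha$ by a sign and $\omega$ by a multiple of $\dlog r_i$. Since $\alpha\wedge\dlog r_i=0$, the form $\Omega_\N$ is well defined up to sign. We fix a sign for each $\N$.

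\begin{theorem}\label{thm:form}
For every positive $Z$ and every $\N\in P_{n,k}$, the pair $(X_\N,\overline{A_\N})$, suitably oriented, is a positive geometry with canonical form $\Omega_\N$.
\end{theorem}

For the top face, use the triangulation by the triangles $(1,i,i+1)$. As $\omega_{abc}^2=0$, we obtain the sum over tiles proposed in \cite{ATT}.

\begin{corollary}\label{cor:sum}
For every positive $Z$, the canonical form of $A_{n,k,2}(Z)$ is, up to orientation,
$$
\frac{\omega(1,\dots,n)^k}{k!}=\sum_{1<i_1<\dots<i_k<n}\omega_{1,i_1,i_1+1}\wedge\dots\wedge\omega_{1,i_k,i_k+1}.
$$
\end{corollary}

\subsection{A birational model}
We now work over $\C$. Let $R=\prod_s\PP(\C^{B_s})$, a toric variety on which the $r_i$ are affine coordinates. The vectors $u'_s(r)$ of \eqref{eq:reduce} are defined up to scale for $r\in R$.

\begin{lemma}\label{lem:codim}
Let $J\subseteq\{1,\dots,p\}$ with $|J|\ge\ell$. The set of $r\in R$ for which $\{u'_s(r)\mid s\in J\}$ does not span $\C^\ell$ has codimension at least $|J|-\ell+1$.
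\end{lemma}
\begin{proof}
Consider pairs $(r,\xi)$, where $\xi\in\PP^{\ell-1}$ is a linear form vanishing on these vectors. Let $J_0$ be the set of $s\in J$ such that $\xi(u_i)=0$ for all $i\in B_s$. Any $\ell$ of the $u_i$ are independent, so the $\xi$ with a given $J_0$ form a set of dimension at most $\ell-1-|J_0|$. For each such $\xi$, the possible $r$ have codimension $|J|-|J_0|$. Thus the pairs form a set of dimension at most $\dim R+\ell-1-|J|$.
\end{proof}

Let $R^\circ\subset R$ be the open set on which $u'_1(r),\dots,u'_p(r)$ span $\C^\ell$. It contains every nonnegative point, so it meets every torus orbit. Let $E_r\subset E$ consist of the vectors that vanish on $L$ and are proportional to $r$ on each block. We identify $E_r$ with the space of relations among the $u'_s(r)$, so it has dimension $e+2$ for $r\in R^\circ$. A set of coordinates is independent on $E_r$ whenever the remaining $u'_s(r)$ span $\C^\ell$. The Grassmann bundle
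$$
G=G_\N=\{(r,v)\mid r\in R^\circ,\ v\in\Gr(2,E_r)\}
$$
is smooth and irreducible of dimension $d(\N)$. Let $\overline G$ be its closure in $R\times\Gr(2,E)$. The image of $\overline G$ in $\Gr(2,E)$ contains $A_\N$, so it equals $X_\N$. Let $G'\subset G$ be the open set on which no block of $v$ is zero. There $r$ is a regular function of $v$, so $G'$ maps isomorphically onto an open subset of $X_\N$. In particular $\overline G\to X_\N$ is proper and birational.

\begin{proposition}\label{prop:poles}
The form $\Omega_\N$ has simple poles along the $X_{\N'}$ with $\N'\lessdot\N$, with residues $\pm\Omega_{\N'}$. It has no other poles.
\end{proposition}
\begin{proof}
Every prime divisor on the normalization of $X_\N$ has a strict transform on the normalization of $\overline G$. So it suffices to examine a prime divisor $D$ on the latter. Since $\Omega_\N$ is a polynomial in $\dlog$ forms with constant coefficients, it has at most a simple pole along $D$. Let $R_D\subseteq R$ be the image of $D$. Choose each $b_s$ so that its homogeneous coordinate does not vanish identically on $R_D$.

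\emph{Case 1: $R_D$ misses $R^\circ$.} Let $O$ be the torus orbit containing the generic point of $R_D$. As $O$ meets $R^\circ$, we have $\dim R_D<\dim O$. Let $\alpha_O$ be the product of those factors $\dlog r_i$ of $\alpha$ for which $r_i$ is nonzero on $O$. It has degree $\dim O$ and is regular at the generic point of $D$. Its restriction to $D$ is pulled back from $R_D$, and so is zero. Now $\Omega_\N=\alpha_O\wedge\beta$ with $\beta$ a polynomial in $\dlog$ forms. Hence $\Res_D\Omega_\N=\pm\alpha_O|_D\wedge\Res_D\beta=0$, and there is no pole.

In the other two cases $D$ meets $G$, and we regard it as a divisor in $G$.

\emph{Case 2: $R_D$ meets $R^\circ$ and $R_D\ne R$.} Then $R_D$ is a divisor and $D$ is its preimage. If $e\ge1$, Lemma~\ref{lem:codim} shows that any $p-2=\ell+e$ of the $u'_s(r)$ span $\C^\ell$ for general $r\in R_D$. So no $\langle b_sb_t\rangle$ vanishes identically on $D$. Thus $\omega^e$ is regular at the generic point of $D$, as it trivially is when $e=0$. A pole can only occur if $R_D=\{r_i=0\}$ for some $i$. In that case $D=G_{\N'}$, where $\N'$ is obtained by turning $i$ into a loop. This divisor meets $G'$ and maps birationally to $X_{\N'}$. By \eqref{eq:Omega}, the residue is $\pm\Omega_{\N'}$.

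\emph{Case 3: $R_D=R$.} Then $e\ge1$, and $\alpha$ is regular at the generic point of $D$. For general $r$, any three coordinates are independent on $E_r$. So the $\langle b_sb_t\rangle$ cut out distinct reduced irreducible hyperplane sections of $\Gr(2,E_r)$. Thus at most one of them vanishes on $D$; if one does, it vanishes to order one and determines $D$. If none does, or if it corresponds to a diagonal of the polygon, then a triangulation avoiding that diagonal shows that there is no pole.

It remains to treat $\langle b_sb_{s+1}\rangle=0$. Let $\N'$ be obtained by merging $B_s$ and $B_{s+1}$. The face $A_{\N'}$ lifts to $G'$, has dimension $d(\N)-1$, has Zariski dense image in $R$, and satisfies this equation. So $D$ meets $G'$ and maps birationally to $X_{\N'}$. Write $(a,b,c)=(b_s,b_{s+1},b_{s+2})$, and choose a triangulation containing this triangle. Then $\omega=\omega_{abc}+\omega'$, where $\omega'$ is the form of the polygon with $b$ removed, and
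$$
\frac{\omega^e}{e!}=\omega_{abc}\wedge\frac{(\omega')^{e-1}}{(e-1)!}+\frac{(\omega')^e}{e!}.
$$
The form $\omega'$ is regular at the generic point of $D$. On $D$ we have $v_b=\gamma v_a$ with $\gamma=\langle bc\rangle/\langle ac\rangle$. The residue is therefore $\pm\alpha\wedge\dlog\gamma\wedge(\omega')^{e-1}/(e-1)!=\pm\Omega_{\N'}$.

Every $\N'\lessdot\N$ occurs in Case 2 or Case 3. Since $\Omega_\N=\pm1$ when $d(\N)=0$, induction shows that all the forms are nonzero. So all these poles are present.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
The facets are given by Theorem~\ref{thm:semi} and the poles by Proposition~\ref{prop:poles}. It remains to check orientations and uniqueness.

Write $\Res_{X_{\N'}}\Omega_\N=\epsilon(\N,\N')\,\Omega_{\N'}$. We orient the cells, by induction on dimension, so that
\begin{equation}\label{eq:bd}
\partial[\overline{A_\N}]=\sum_{\N'\lessdot\N}\epsilon(\N,\N')\,[\overline{A_{\N'}}].
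\end{equation}
Vertices are oriented by the sign of $\Omega_\N$. For an edge, $\Omega_\N=\pm\dlog r_i$ has two opposite residues, so \eqref{eq:bd} holds for one orientation. Let $d(\N)\ge2$. By Lemma~\ref{lem:corner}, exactly two facets pass through each face of codimension two, and they cross normally there. The two iterated residues are therefore opposite. Hence the right side of \eqref{eq:bd} is a cycle, with coefficients $\pm1$, on the sphere $\partial\overline{A_\N}$. By Theorem~\ref{thm:main}, it is the boundary of $\overline{A_\N}$ for one of the two orientations.

Two forms with the required poles and residues differ by a top form $\eta$ that is regular on the smooth locus of $X_\N$, and hence on $G'$. Suppose $e\ge1$. In a general fiber $\Gr(2,E_r)$, the complement of $G'$ has codimension two. So $\eta$ restricts to a global section of the canonical bundle of this Grassmannian, and $\eta=0$. Now suppose $e=0$, so that $G=R^\circ$. Then $G'$ contains every $r$ for which any $p-1=\ell+1$ of the $u'_s(r)$ span $\C^\ell$. By Lemma~\ref{lem:codim}, $R\setminus G'$ has codimension at least two. So $\eta$ extends to the product of projective spaces $R$, which has dimension $d(\N)>0$, and again $\eta=0$.
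\end{proof}

\section{Semialgebraic topology}\label{sec:top}
We finish with the two deferred lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Forgetting the last coordinate of $\R^a$ preserves the hypotheses, so by induction we may take $a=1$. Using $\R\cong(-1,1)$, we may assume that the fibers $U_b$ are bounded. Let
$$
F_+=\{(b,t)\mid t\ge\sup U_b\},\qquad F_-=\{(b,t)\mid t\le\inf U_b\}.
$$
These sets are closed in $S\times\R$, because their complements are unions of translates of $U$. The distance $\delta_\pm$ to $F_\pm$ is thus a positive continuous semialgebraic function on $U$. Since $F_+$ is stable under upward translation, $\delta_+$ weakly decreases with $t$. Likewise $\delta_-$ weakly increases. Hence $h=t+1/\delta_+-1/\delta_-$ increases strictly from $-\infty$ to $\infty$ on each fiber. The map $(b,t)\mapsto(b,h(b,t))$ is a continuous semialgebraic bijection $U\to S\times\R$, and monotonicity makes its inverse continuous.
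\end{proof}

For Lemma~\ref{lem:PL} we use two known theorems.
\begin{enumerate}[label=(T\arabic*)]
\item A compact semialgebraic set has a semialgebraic triangulation compatible with any finite family of semialgebraic subsets. It can be chosen so that a given continuous semialgebraic real function is affine on each simplex. See \cite[Theorem 9.2.1]{BCR}, \cite[Chapter II]{Shi} and \cite[Theorem 4.5]{Cos}.
\item Semialgebraically homeomorphic compact polyhedra are PL homeomorphic \cite{SY}.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:PL}]
We first note that every semialgebraic triangulation of a compact $d$-manifold is a PL manifold. Indeed, choose finitely many $d$-balls such that each point has one of them as a neighborhood, and triangulate compatibly with them. By (T2) they become PL balls, so this triangulation is a PL manifold. By (T2) again, so is every other.

(a) By (T1) we may assume that $X$ is a polyhedron. Let $Q$ be a product of $a$ polygonal circles. The compact polyhedron $X\times Q$ is a manifold, and hence a PL manifold. The link of $(x,q)$ is the $a$-fold suspension of the link of $x$ in $X$. If the suspension of a polyhedron is a PL ball or sphere, then so is the polyhedron, being the link of a suspension point. So $X$ is a PL $d$-manifold, and in particular a $d$-manifold in our sense.

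(b) We may assume $d\ge1$. Let $h:X\setminus\partial X\to\R^d$ be a semialgebraic homeomorphism. Put $f=1/(1+|h|)$ on the interior and $f=0$ on $\partial X$. This function is continuous and semialgebraic. Triangulate $X$ so that $f$ is affine on simplices, and let $\varepsilon>0$ be smaller than every positive value of $f$ at a vertex. Then $\partial X=f^{-1}(0)$ is a full subcomplex, and $f^{-1}[0,\varepsilon]$ is a regular neighborhood of it in the PL manifold $X$. Such a neighborhood is a collar \cite[Chapter 3]{RS}, with inner end $f^{-1}(\varepsilon)$. The rest of $X$ is $f^{-1}[\varepsilon,1]$, which $h$ identifies with a round closed ball bounded by $f^{-1}(\varepsilon)$. Thus $X$ is a ball with a collar attached along its boundary, and so it is a ball.
\end{proof}

\end{document}
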